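\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\T{\mathbb{T}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\supp{\operatorname{supp}}
\newcommand\osc{\operatorname{osc}}
\newcommand\ind{\operatorname{ind}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem 1.1}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Local Dimension and Projectivity]{Local Dimension and Projectivity of \\ Tropical Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Izhakian, Johnson and Kambites proved that a tropical polytope is a projective
module exactly when it has pure dimension equal to its generator dimension and
its dual dimension. We replace these algebraic conditions by purely geometric
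ones: a polytope is projective exactly when it is connected in codimension one
and has density less than $4/3$ at interior points and less than $2/3$ elsewhere.
Both constants are optimal. We also compute the generator and dual dimensions of
an arbitrary polytope from its tangent cones. It follows that if the pure,
generator and dual dimensions are $r$, $g$ and $d$, then the locus where
projectivity fails has at most $g+d-2r$ connected components; this bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{tropical semiring} $\T$ is the set $\R\cup\{-\infty\}$, with maximum
as its addition and the usual sum as its multiplication. Submodules of $\T^n$ are
called \textit{(tropical) convex sets}, and the non-zero finitely generated ones
are \textit{(tropical) polytopes}. A polytope is both a module and a polyhedral
complex \cite{DS}, and a basic problem is to translate between the two structures.
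Projectivity is a natural test case, since the projective polytopes are the column
spaces of idempotent matrices \cite{CGQ06,IJK}.

A convex set $X$ has \textit{pure dimension} $r$ if each of its non-empty open
subsets has topological dimension $r$. Its \textit{generator dimension} $g(X)$ is
the least size of a generating set, and its \textit{dual dimension} $d(X)$ is the
least $k$ for which it embeds linearly in $\T^k$. Izhakian, Johnson and Kambites
\cite[Theorem~1.1]{IJK} proved that a polytope whose generators have finite
entries is projective if and only if it has pure dimension equal to both $g(X)$
and $d(X)$. Two of the three numbers in this criterion are global algebraic
invariants, and the criterion does not say what happens geometrically when they
differ from the third. In this paper we eliminate these two invariants from the
criterion, and we identify what they measure for an arbitrary polytope.

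We need some local notions. Delete any coordinates which are $-\infty$ throughout
$X$, and put $X^\circ=X\cap\R^n$. If $X$ is a polytope, a finite generating set
divides $X^\circ$ into relatively open polyhedral \textit{faces}. Near a point
$x\in X^\circ$, the set $X$ is a translate of another polytope, the
\textit{tangent cone} $T_xX$. We call
$$g_x=g(T_xX)\quad\text{and}\quad d_x=d(T_xX)$$
the \textit{local generator dimension} and \textit{local dual dimension}. They are
constant on each face $F$, where we denote them by $g_F$ and $d_F$.

We say that $X$ is \textit{connected in codimension one} if it has pure dimension
$r$, say, and one can pass between any two $r$-dimensional faces by crossing
faces of dimension $r-1$. As usual, this does not depend on the subdivision. For
$X$ of pure dimension $r$, a point $x\in X^\circ$ is \textit{interior} if it has a
neighbourhood in $X$ homeomorphic to $\R^r$, and the \textit{density} at $x$ is
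$$\delta_x=\lim_{\varepsilon\to0}\ (2\varepsilon)^{-r}\,
\operatorname{vol}\bigl(X\cap(x+[-\varepsilon,\varepsilon]^n)\bigr).$$
Here $\operatorname{vol}$ is $r$-dimensional Hausdorff measure for the supremum
norm, normalised to agree with Lebesgue measure on $\R^r$. Our main result is the
following.

\begin{theorem}\label{thm_main}
Let $X\subseteq\T^n$ be a non-zero convex set. Then the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is a projective $\T$-module;
\item[(ii)] $X$ has pure dimension equal to $g(X)$ and to $d(X)$;
\item[(iii)] $X$ is a polytope, and each of $g_x$ and $d_x$ is constant on $X^\circ$;
\item[(iv)] $X$ is a polytope, is connected in codimension one, and has density
less than $4/3$ at interior points and less than $2/3$ at all other points of $X^\circ$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm_main} is proved in Section~\ref{sec_proj}. The equivalence of (i)
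and (ii) is the theorem of \cite{IJK}, with infinite entries and infinite generating
sets now allowed; the extension to infinite entries was anticipated there. The
substance lies in the other two conditions. Condition (iii) is a tropical version
of the constant rank criterion for projective modules in commutative algebra.
Condition (iv) makes no mention of generator or dual dimension, even locally. In
every dimension $r\geq3$, neither of its constants can be increased and its
connectivity hypothesis cannot be weakened to pure dimension
(Section~\ref{sec_examples}).

Behind condition (iii) is an exact formula, which needs no hypothesis on the polytope.

\begin{theorem}\label{thm_euler}
Let $X$ be a polytope, divided into faces by a finite generating set which contains
a point of $X^\circ$. Then
$$g(X)=\sum_F(-1)^{\dim F-1}g_F\quad\text{and}\quad
d(X)=\sum_F(-1)^{\dim F-1}d_F,$$
where $F$ ranges over the faces which are bounded modulo scaling.
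\end{theorem}

When $X$ is the column space of a matrix, these are formulae for the column rank and
the row rank. Although their terms alternate in sign, each singular region turns
out to make a positive contribution.

\begin{theorem}\label{thm_defect}
Let $X$ be a polytope and $m$ the least dimension of a maximal face. Let
$Z_1,\dots,Z_k$ be the connected components of $\{x\in X^\circ\mid g_x>m\}$, and
choose any points $z_i\in Z_i$. Then
$$g(X)-m\ \geq\ \sum_{i=1}^k(g_{z_i}-m),$$
with equality if each $Z_i$ consists of the scalings of a single point. In
particular, $k=0$ if and only if $g(X)=m$. The same holds with $d$ in place of $g$.
\end{theorem}

Theorems~\ref{thm_euler} and~\ref{thm_defect} are proved in
Section~\ref{sec_count}. In Section~\ref{sec_codim} we show that each of the two
equalities in Theorem~\ref{thm_main}(ii) can be tested separately, on faces of
codimension at most two.

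\begin{theorem}\label{thm_codim}
Let $X$ be a polytope of dimension $r$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $X$ has pure dimension equal to $g(X)$;
\item[(ii)] $g_x$ is constant on $X^\circ$;
\item[(iii)] $X$ is connected in codimension one, and $g_F=r$ for every face $F$
of dimension at least $r-2$.
\end{itemize}
The same holds with $d$ in place of $g$.
\end{theorem}

Together these results give a sharp quantitative form of the theorem of \cite{IJK}.

\begin{corollary}\label{cor_locus}
Let $X$ be a polytope of pure dimension $r$, and let $\Sigma$ be the set of points
of $X^\circ$ at which the tangent cone is not projective. Then $\Sigma$ has at most
$$g(X)+d(X)-2r$$
connected components, and is empty if and only if $X$ is projective. If $X$ is
connected in codimension one, then $\Sigma$ is empty or has dimension at least $r-2$.
\end{corollary}

Projective tropical modules have been studied from several directions since
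\cite{IJK} first circulated. Macpherson \cite{Mac} classified the finitely generated
ones up to isomorphism by means of weight polyhedra, and Johnson and Kambites
\cite{JK} related column spaces of Kleene stars to min-plus and Euclidean convexity.
Earlier, Yoshitomi \cite{Yos} had studied polytopes which are distributive lattices.
These works concern global properties, and we know of no previous local criterion
for projectivity or local formula for $g(X)$. A local-to-global principle for
tropical convexity itself is due to Hampe \cite{Ham}.

Our methods draw on the following sources. Tangent cones, and their description by
families of sets, were used by Allamigeon, Gaubert and Goubault \cite{AGG} to test
whether a given point is extremal. The triangulation we use appears in work of
Joswig, Sturmfels and Yu \cite{JSY}, and Hirai \cite{Hir} treated the integer
points of a tropical linear space as a lattice with a shift automorphism. Finite
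lattices provide a model for some of the statements. The analogue of the theorem of
\cite{IJK} is that a finite lattice is distributive exactly when it is graded and its
length equals both its number of join-irreducibles and its number of
meet-irreducibles (see \cite{Mar}). Farley and Schmidt \cite{FS} recognise
distributive lattices from their intervals of length three, assuming that the
proper part of every longer interval is connected. Theorem~\ref{thm_codim} is in
the same spirit, but requires only one global connectivity condition.

The paper is organised as follows. Section~\ref{sec_prelim} collects facts about
faces and duality, and Section~\ref{sec_local} describes a polytope near a point
by a finite lattice. Sections~\ref{sec_count}, \ref{sec_codim} and~\ref{sec_proj}
contain the proofs of the results above. Section~\ref{sec_examples} gives examples,
including those which establish sharpness.

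\section{Preliminaries}\label{sec_prelim}

We write $\oplus$ for componentwise maximum and otherwise use ordinary arithmetic,
so the scaling of a vector $x$ by $c$ is $x+c$. Put $[n]=\{1,\dots,n\}$. For
$K\subseteq[n]$ let $\one_K\in\R^n$ be its indicator vector, and let
$\one=\one_{[n]}$. The \textit{support} $\supp x$ is the set of positions where $x$
is finite. For $u\in\R^n$ put $\osc u=\max_iu_i-\min_iu_i$.

We always assume that no coordinate is identically $-\infty$ on the convex set $X$.
Then $X^\circ$ is non-empty. If $y\in X^\circ$ and $x\in X$, the paths
$t\mapsto x\oplus(y+t)$ show that $X^\circ$ is dense in $X$ and connected. A polytope
is semialgebraic in exponential coordinates, so it has pure dimension $r$ exactly
when its dense open subset $X^\circ$ does. The convex sets considered in \cite{IJK}
are the sets $X^\circ$ for which $X\setminus X^\circ$ is just the zero vector.
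Adjoining this vector affects neither projectivity nor any of the three dimensions
(see \cite[Theorem~3.2 and Proposition~4.1]{IJK}).

A non-zero element of a polytope is \textit{extremal} if it is not the join of two
strictly smaller elements. A subset generates the polytope exactly when it contains
a scaling of each extremal point \cite{BSS}.

From now on, a polytope $X$ is given as the column space of an $n\times q$ matrix
$A$ in which every row and column has a finite entry. The columns are
$v_1,\dots,v_q$, the $i$th entry of $v_j$ is $v_{ji}$, and $Y\subseteq\T^q$ is the
row space. The next two lemmas are forms of tropical duality
\cite{CGQ04,DS}; we include proofs to cover infinite entries.

\begin{lemma}\label{lem_functional}
Every linear map $f:X\to\T$ has the form $x\mapsto\max_i(c_i+x_i)$ with $c\in\T^n$.
Consequently, isomorphisms of polytopes are homeomorphisms, and $d(X)=g(Y)$.
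\end{lemma}
\begin{proof}
Let $c_i$ be the minimum of $f(v_k)-v_{ki}$ over those $k$ with $v_{ki}$ finite,
attained at $k(i)$ say. Then $\max_i(c_i+v_{ji})\leq f(v_j)$ for each $j$. For the
reverse inequality, apply $f$ to
$$v_j\leq\bigoplus_{i\in\supp v_j}\bigl(v_{k(i)}+v_{ji}-v_{k(i)i}\bigr).$$
This proves the first claim, and hence continuity of linear maps. It also shows that
$f\mapsto(f(v_j))_j$ is an isomorphism from $\operatorname{Hom}(X,\T)$ to $Y$. If $X$
embeds in $\T^k$, then the $k$ coordinates generate $\operatorname{Hom}(X,\T)$.
Conversely, any $k$ generators of this module separate points, and so embed $X$ in $\T^k$.
\end{proof}

For $x\in\T^n$ define
$$\lambda_j(x)=\min_{i\in\supp v_j}(x_i-v_{ji}),$$
the greatest scalar $\lambda$ with $v_j+\lambda\leq x$. Thus $x\in X$ exactly if
$x=\bigoplus_j(v_j+\lambda_j(x))$. For $x\in\R^n$, let $S_j(x)$ be the set of $i$
attaining this minimum. The list $(S_1(x),\dots,S_q(x))$ is the \textit{type} of $x$,
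and $x\in X$ exactly if these sets cover $[n]$. A \textit{face} is the set of all
points of $X^\circ$ of a given type.

The faces are the relatively open cells of a finite polyhedral complex with support
$X^\circ$, namely a subcomplex of the common refinement of the domains of linearity
of the $\lambda_j$ (compare \cite{DS}). The closure of the face of type $S$ is defined
by the conditions $S_j(x)\supseteq S_j$ for all $j$. Its affine span is parallel to
the space of vectors which are constant on each $S_j$. Its recession cone is given by
$u_i\leq u_k$ for all $j$, $i\in S_j$ and $k\in\supp v_j$. We call a face
\textit{bounded} if it is bounded modulo $\R\one$.

\begin{lemma}\label{lem_duality}
The map $\psi(x)=(-\lambda_j(x))_j$ is a homeomorphism from $X^\circ$ to $Y^\circ$.
The type of $\psi(x)$ with respect to the rows consists of the sets
$\{j\mid i\in S_j(x)\}$ for $i\in[n]$. The map $\psi$ takes faces to faces, preserving
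dimension and boundedness.
\end{lemma}
\begin{proof}
The vector $y=\psi(x)$ has entries $y_j=\max_i(v_{ji}-x_i)$, so it lies in $Y^\circ$.
We have $x_i+y_j\geq v_{ji}$, with equality exactly if $i\in S_j(x)$. Since equality
occurs for each $i$, the type of $y$ is as stated, and the corresponding map for the
transposed matrix takes $y$ back to $x$. By symmetry the two maps are mutually inverse.
They are continuous and affine on faces, and $\psi(x+c)=\psi(x)-c$.
\end{proof}

We call $A$ \textit{integral} if its finite entries are integers.

\begin{lemma}\label{lem_integral}
There is an integral matrix, with finite entries in the same positions as $A$, whose
column space has the same types and the same generator dimension as $X$, and has an
integer point in every face.
\end{lemma}
\begin{proof}
Fix the positions of the finite entries. By Fourier--Motzkin elimination, whether a
given type occurs depends only on the signs of finitely many rational linear forms in
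these entries. The same is true of whether a given column lies in the span of a given
set of columns, as one sees using the $\lambda_j$. The matrices for which all these
signs agree with those for $A$ form a non-empty relatively open rational polyhedron,
so one of them is rational. Each of its faces contains a rational point. Now
multiply by a common denominator.
\end{proof}

This replacement preserves the dimensions, incidences and boundedness of faces, as well
as the local invariants of the next section, which are determined by the type. We may
therefore use it in proving Theorems~\ref{thm_euler}--\ref{thm_codim}.

We use the standard terminology for finite lattices \cite[Chapter~3]{Sta}. An element
is \textit{join-irreducible} if it covers exactly one element, and
\textit{meet-irreducible} if it is covered by exactly one. We write $\iota(K,K')$ for
the number of join-irreducibles of an interval $[K,K']$, regarded as a lattice in its
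own right, and $\kappa(L)$ for the number of maximal chains of a lattice $L$.

\section{Local Dimensions}\label{sec_local}

For $x\in X^\circ$, let $L_x$ be the family of all unions of sets $S_j(x)$, including
the empty union. It is a lattice under inclusion, with union as join, which we call
the \textit{local lattice} at $x$. The \textit{level chain} of $u\in\R^n$ is the chain
$$\emptyset=K_0\subsetneq K_1\subsetneq\dots\subsetneq K_k=[n]$$
formed by the sets $\{i\mid u_i\geq s\}$ for $s\in\R$.

\begin{lemma}\label{lem_local}
Let $x\in X^\circ$ and let $\osc u$ be sufficiently small. Then $x+u\in X$ if and only
if the level chain of $u$ lies in $L_x$. In this case the type of $x+u$ depends only on
$x$ and the level chain, and
\begin{equation}\label{eq_product}
L_{x+u}\cong[K_0,K_1]\times\dots\times[K_{k-1},K_k].
\end{equation}
If $A$ and $x$ are integral, it suffices that $\osc u<1$.
\end{lemma}
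\begin{proof}
Suppose $\osc u$ is less than every non-zero number $x_i-v_{ji}-\lambda_j(x)$. Then
$S_j(x+u)$ is the subset of $S_j(x)$ on which $u$ is least. So $x+u\in X$ exactly if
each $i$ lies in some $S_j(x)$ contained in $\{l\mid u_l\geq u_i\}$. This says that
every set in the level chain is a union of sets $S_j(x)$.

Applying this at $x+u$, we see that $K\in L_{x+u}$ exactly if $x+u+\eta\one_K\in X$
for small $\eta>0$. Applying it at $x$, this holds exactly if
$K_{s-1}\cup(K\cap K_s)\in L_x$ for every $s$. These sets give the isomorphism
\eqref{eq_product}.
\end{proof}

In particular, $L_x$ does not depend on the generating set. The \textit{tangent cone}
$T_xX$ is the polytope generated by the $q$ vectors which are $0$ on $S_j(x)$ and
$-\infty$ elsewhere. Its finite points are those whose level chain lies in $L_x$, so it
agrees with $X-x$ near the origin. One of its generators is a combination of others
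exactly when its support is a union of their supports. Hence $g_x$ is the number of
join-irreducibles of $L_x$, and $g_x\leq g(X)$.

By Lemma~\ref{lem_duality}, the map $K\mapsto\{j\mid S_j(x)\not\subseteq K\}$ takes
$L_x$ into the local lattice of $Y$ at $\psi(x)$. It is an order-reversing embedding,
and so by symmetry an anti-isomorphism. Lemma~\ref{lem_functional}, applied to $T_xX$,
now shows that $d_x$ is the number of meet-irreducibles of $L_x$, and is the local
generator dimension of $Y$ at $\psi(x)$. Thus \textit{the statements about $d$ in
Theorems~\ref{thm_euler}--\ref{thm_codim} follow from those about $g$, applied to $Y$}.

Lemma~\ref{lem_local} also shows that near $x$ the set $X$ is a union of cones, one
of dimension $\ell$ for each maximal chain of length $\ell$ in $L_x$. The way in which
they are glued depends only on the abstract lattice. If $X$ has pure dimension $r$,
then every maximal chain has length $r$. Each cone then meets $[-\varepsilon,\varepsilon]^n$
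in an isometric copy of $\{\varepsilon\geq t_1\geq\dots\geq t_r\geq-\varepsilon\}$, so
\begin{equation}\label{eq_density}
\delta_x=\kappa(L_x)/r!.
\end{equation}

\begin{lemma}\label{lem_beta}
Let $L$ be a finite lattice with least element $0$, and fix $N\in L$. For $M>N$, let
$\beta(M)$ be the number of join-irreducibles $I$ of $L$ with $I\vee N=M$, less one if
$M$ is join-irreducible in $[N,M]$. Then $\beta(M)\geq0$, and for every $K\geq N$,
$$\iota(0,K)-\iota(0,N)-\iota(N,K)=\sum_{N<M\leq K}\beta(M).$$
\end{lemma}
\begin{proof}
The element $M$ is the join of the elements $I\vee N$, where $I$ runs over the
join-irreducibles below $M$. If it is join-irreducible in $[N,M]$, it equals one of them,
so $\beta(M)\geq0$. For the identity, sort the join-irreducibles $I\leq K$ with
$I\not\leq N$ by the value of $I\vee N$.
\end{proof}

The join-irreducibles of a product are counted by summing over the factors. So
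\eqref{eq_product} and Lemma~\ref{lem_beta} give
\begin{equation}\label{eq_semi}
g_{x+u}=\sum_{s=1}^k\iota(K_{s-1},K_s)\leq g_x.
\end{equation}
Near a point of a maximal face $F$, the set $X$ coincides with the affine span of $F$,
so the local lattice is Boolean and $g_F=d_F=\dim F$. Consequently
\begin{equation}\label{eq_bounds}
\dim F\leq g_x\leq g(X)\quad\text{for all $x$ in the closure of a maximal face $F$.}
\end{equation}

Finally, suppose that $A$ is integral, and put $\Lambda=X\cap\Z^n$. This is a lattice
with join $\oplus$, since its intervals are finite and any two elements have a common
lower bound. For $z\in\Lambda$, the map $K\mapsto z+\one_K$ is an isomorphism
$$L_z\cong[z,z+1]\subseteq\Lambda.$$
Indeed, if $K\in L_z$ then $z+\one_K\in X$ by Lemma~\ref{lem_local}, because $X^\circ$ is
closed in $\R^n$. Conversely, if $z+\one_K\in X$ then $X$ contains
$z\oplus(z+\one_K+\eta-1)=z+\eta\one_K$ for $0<\eta<1$.

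A \textit{simplex} is a non-empty chain $\sigma\subseteq\Lambda$ with $\sigma+1=\sigma$.
Its elements are its \textit{vertices}, and $|\sigma|$ denotes the number of vertices up
to scaling. The simplices with vertex $z$ correspond to the chains
$\emptyset=K_0\subsetneq\dots\subsetneq K_k=[n]$ in $L_z$, where $k=|\sigma|$. The
\textit{cell} of $\sigma$ consists of the points $z+u$ for which $\osc u<1$ and $u$ has
this level chain. These are exactly the cells of the standard triangulation of
$\R^n/\R\one$ which lie in $X^\circ$, and every face is a union of them (compare \cite{JSY}).

\section{Counting Generators}\label{sec_count}

In this section we prove Theorems~\ref{thm_euler} and~\ref{thm_defect}. We assume that
the bipartite graph of finite entries of $A$ is connected. This holds if some column is
finite, and is preserved by transposition and by Lemma~\ref{lem_integral}. It ensures
that closed faces contain no lines modulo $\R\one$. By Lemma~\ref{lem_integral}, we also
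assume that $A$ is integral and that every face meets $\Lambda$.

For a real function $f$ on $X^\circ$ which is constant on faces, put
$$\chi(f)=\sum_{F\text{ bounded}}(-1)^{\dim F-1}f(F).$$
We write $g_\bullet$ for the function $x\mapsto g_x$. The plan is to regroup
$\chi(g_\bullet)$ into non-negative terms, by sweeping outwards from a base point.

Fix $p\in\Lambda$, and let $\Lambda_p=\{z\in\Lambda\mid z\geq p\}$. For $z\in\Lambda_p$ define
$$h(z)=\max_i(z_i-p_i)\quad\text{and}\quad N(z)=\{i\mid z_i=p_i\}.$$
We have $N(z)\in L_z$, since $z+\one_{N(z)}=z\oplus(p+1)$. Call $z\in\Lambda_p$
\textit{reduced} if $N(z)\neq\emptyset$. Every element of $\Lambda$ has exactly one reduced
scaling, so each simplex has a greatest reduced vertex, which we call its \textit{apex}.

Let $z$ be reduced and $\emptyset\neq K\subsetneq[n]$. The reduced scaling of $z+\one_K$
is $z+\one_K-1<z$ if $N(z)\subseteq K$, and is $z+\one_K>z$ otherwise. So the simplices
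with apex $z$ correspond to the chains in $L_z$ with $N(z)\subseteq K_1$. Define
$$\ind_zf=\sum_{\sigma\text{ with apex }z}(-1)^{|\sigma|-1}f(\sigma),$$
where $f(\sigma)$ is the value of $f$ on the cell of $\sigma$. Since $N(p)=[n]$, we have
$\ind_pf=f(p)$.

\begin{lemma}\label{lem_sweep}
For all sufficiently large integers $t$, $\chi(f)$ is the sum of $\ind_zf$ over the
reduced $z$ with $h(z)\leq t$.
\end{lemma}
\begin{proof}
The set $B_t=\{x\in\R^n\mid\osc(x-p)\leq t\}$ is closed and convex, and is a union of
cells of the standard triangulation. A simplex has its cell in $B_t$ exactly if its apex
$z$ satisfies $h(z)\leq t$. By linearity we may take $f$ to be the indicator function of
the closure $P$ of a face. The sum is then the Euler characteristic of a triangulation of
$(P\cap B_t)/\R\one$. For large $t$ this is a non-empty compact convex set, so the sum is
$1$. Also $\chi(f)=1$, because the bounded faces of a polyhedron containing no lines form a
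contractible complex.
\end{proof}

For $z\in\Lambda_p$, let $a(z)$ be the number of join-irreducibles $I$ of $L_z$ with
$I\cup N(z)=[n]$. Let $b(z)$ be $1$ if $[n]$ is join-irreducible in the interval
$[N(z),[n]]$ of $L_z$, and $0$ otherwise. Note that $a(p)-b(p)=g_p$, and that $a(z)=b(z)$
if $z$ is not reduced.

\begin{lemma}\label{lem_index}
If $z\neq p$ is reduced, then $\ind_z1=0$ and $\ind_zg_\bullet=a(z)-b(z)\geq0$.
\end{lemma}
\begin{proof}
Put $N=N(z)$, so that $\emptyset\neq N\neq[n]$. Pair each chain having $K_1\supsetneq N$
with the chain obtained from it by inserting $N$. This pairs off all the simplices with
apex $z$, and paired simplices have opposite signs. Hence $\ind_z1=0$.

By \eqref{eq_semi}, a pair contributes
$$(-1)^{k-1}\bigl(\iota(\emptyset,K_1)-\iota(\emptyset,N)-\iota(N,K_1)\bigr)$$
to $\ind_zg_\bullet$. By Hall's theorem \cite[Chapter~3]{Sta}, the sum of $(-1)^{k-1}$ over
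the chains $K=K_1\subsetneq\dots\subsetneq K_k=[n]$ is the value $\mu(K,[n])$ of the
M\"obius function of $L_z$. Lemma~\ref{lem_beta} now gives
$$\ind_zg_\bullet=\sum_{K>N}\mu(K,[n])\sum_{N<M\leq K}\beta(M)
=\sum_{M>N}\beta(M)\sum_{K\geq M}\mu(K,[n])=\beta([n]).$$
This is $a(z)-b(z)$, and it is non-negative by the same lemma.
\end{proof}

Let $J_t$ be the set of join-irreducible elements $y$ of the lattice $\Lambda_p$ with
$h(y)=t$. In particular $J_0$ is empty.

\begin{lemma}\label{lem_telescope}
For every integer $t\geq0$, summing over $z\in\Lambda_p$ we have
$$\sum_{h(z)=t}b(z)=|J_t|\quad\text{and}\quad\sum_{h(z)=t}a(z)=|J_{t+1}|.$$
\end{lemma}
\begin{proof}
For $y\in\Lambda_p\setminus\{p\}$ put $y^-=(y-1)\oplus p$, so that $h(y^-)=h(y)-1$. If
$p\leq w<y$ in $\Lambda$, then $w\oplus y^-<y$ by integrality. It follows that $y$ is
join-irreducible in $\Lambda_p$ exactly if it is join-irreducible in $[y^-,y]$.

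Adding $1$ takes this interval to $[y+\one_{N(y)},y+1]$, so the condition is equivalent to
$b(y)=1$. This gives the first identity. Next, the elements $y\neq p$ with $y^-=z$ are the
vectors $z+\one_I$, where $I\in L_z$ is non-empty and $I\cup N(z)=[n]$. Such a vector is
join-irreducible in $[z,z+\one_I]$ exactly if $I$ is join-irreducible in $L_z$. This gives
the second identity.
\end{proof}

\begin{lemma}\label{lem_stable}
For all sufficiently large $t$ we have $|J_t|=g(X)$.
\end{lemma}
\begin{proof}
Choose representatives $w_1,\dots,w_{g(X)}$ of the extremal points, scaled so that
$\max_i(w_{ji}-p_i)=0$. They are integral, being scalings of columns of $A$. Every element
of $\Lambda_p$ other than $p$ is a join of vectors $y_{j,s}=p\oplus(w_j+s)$ with $s$ a
positive integer, and $h(y_{j,s})=s$. So $J_t$ consists of vectors $y_{j,t}$, and it is
enough to show that for large $t$ these are distinct and join-irreducible.

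If not, then for some $j$ and infinitely many $t$ we can write
$$y_{j,t}=p\oplus(w_j+t-1)\oplus\bigoplus_{k\neq j}(w_k+t+c_k),$$
with coefficients $c_k\in[-\infty,0]$ depending on $t$. For large $t$, the first two terms
are strictly less than $y_{j,t}$ at every position in $\supp w_j$. Therefore
$$w_j\ \leq\ \bigoplus_{k\neq j}(w_k+c_k)\ \leq\ w_j\oplus(p-t).$$
Let $t\to\infty$ along a subsequence for which the $c_k$ converge in $[-\infty,0]$. In the
limit $w_j$ is a combination of the other $w_k$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_euler}]
For large $t$, the last four lemmas give
\[\chi(g_\bullet)=\sum_{z\in\Lambda_p,\ h(z)\leq t}\bigl(a(z)-b(z)\bigr)=|J_{t+1}|=g(X).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_defect}]
The set in question is independent of the generators, so we may make the assumptions of
this section. Put $f=g_\bullet-m$. By \eqref{eq_bounds} we have $f\geq0$, and by
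\eqref{eq_semi} the set where $f>0$ is closed. Its components $Z_i$ are therefore closed
unions of faces. Let $f_i$ equal $f$ on $Z_i$ and $0$ elsewhere. Lemmas~\ref{lem_sweep}
and~\ref{lem_index} give $\chi(1)=1$, so by Theorem~\ref{thm_euler},
$$g(X)-m=\chi(f)=\sum_{i=1}^k\chi(f_i).$$

The number $\chi(f_i)$ does not involve the base point, so we may compute it using a point
$p$ in the same face as $z_i$. Let $z$ be reduced. If $z\notin Z_i$, then no simplex with
vertex $z$ has its cell in $Z_i$, so $\ind_zf_i=0$. If $z\in Z_i$, then every such cell on
which $f>0$ lies in $Z_i$, so $\ind_zf_i=\ind_zf$. By Lemma~\ref{lem_index} this is
non-negative when $z\neq p$. Hence Lemma~\ref{lem_sweep} gives
$$\chi(f_i)\geq\ind_pf_i=g_{z_i}-m.$$
If $Z_i$ consists of the scalings of $z_i$, it is a single bounded face of dimension $1$,
and equality holds.
\end{proof}

The row and column ranks of a von Neumann regular matrix are equal
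\cite[Corollary~1.3]{IJK}. We shall see that the local lattices of its column space are
distributive, so the following is a generalisation.

\begin{corollary}
If every local lattice of the column space of a matrix is modular, then its row rank
equals its column rank.
\end{corollary}
\begin{proof}
By a theorem of Dilworth \cite{Dil54}, a finite modular lattice has equally many
join-irreducibles and meet-irreducibles. So the two sums in Theorem~\ref{thm_euler} agree
term by term.
\end{proof}

\section{Singularities in Codimension Two}\label{sec_codim}

This section is devoted to Theorem~\ref{thm_codim}. Recall that a finite lattice is
\textit{graded} if its maximal chains all have the same length, and \textit{lower
semimodular} if any two distinct lower covers of an element both cover their meet. We
consider two conditions on a finite graded lattice:
\begin{itemize}
\item[(D)] every interval of length $2$ has at most two elements strictly between its ends;
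\item[(H)] in every interval of length $3$, if $a,b,c$ are distinct coatoms and $a\wedge b$
and $b\wedge c$ are atoms, then $a\wedge c$ is an atom.
\end{itemize}
The next lemma is classical, going back to Dilworth \cite{Dil40} and Avann \cite{Ava}.

\begin{lemma}\label{lem_avann}
A finite graded lattice of length $\ell$ has exactly $\ell$ join-irreducibles if and only if
it is lower semimodular and satisfies \textup{(D)}. In this case it satisfies \textup{(H)},
and any maximal chain can be transformed into any other by changing one element at a time.
\end{lemma}
\begin{proof}
Suppose there are $\ell$ join-irreducibles. The set of those below an element grows strictly
along a maximal chain, so its size is the rank of the element. Meets correspond to
intersections of these sets. Lower semimodularity and (D) follow, and (H) is a special case
of the former. The claim about chains follows by induction on $\ell$, since chains through
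distinct coatoms $a$ and $b$ can both be moved to pass through $a\wedge b$.

For the converse, it suffices to show that whenever $b$ covers $a$, exactly one
join-irreducible lies below $b$ but not below $a$. There is at least one. We use induction on
the rank of $b$, the claim being clear if $b$ is join-irreducible. Otherwise, suppose there
are two, $I$ and $I'$, and choose lower covers $c\geq I$ and $c'\geq I'$ of $b$. Both differ
from $a$, so $c$ covers $a\wedge c$ and $c'$ covers $a\wedge c'$. By induction, $I$ is the only
join-irreducible below $c$ but not $a$, and $I'$ is the only one below $c'$ but not $a$. Hence
$c\neq c'$ and $c\wedge c'\leq a$. The elements $a,c,c'$ of $[c\wedge c',b]$ now contradict (D).
\end{proof}

When $A$ is integral and $X$ has pure dimension $r$, we call a simplex $\sigma$ with
$|\sigma|=r$ a \textit{chamber}. Two chambers are \textit{adjacent} if they differ in just one
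vertex up to scaling. The closure of each $r$-dimensional face is a convex set triangulated by
chambers. So $X$ is connected in codimension one exactly if any two chambers are joined by a
sequence of adjacent chambers.

\begin{proposition}\label{prop_grid}
Let $X$ be a polytope of dimension $r$ which is connected in codimension one. If every local
lattice satisfies \textup{(D)} and \textup{(H)}, then $g_x=r$ for all $x\in X^\circ$.
\end{proposition}
\begin{proof}
We may assume that $A$ is integral. If $r=1$ every local lattice has two elements, so assume
$r\geq2$. Write $a\preceq b$ if $b$ equals or covers $a$ in $\Lambda$. In this case $a\geq b-1$,
as otherwise $a\oplus(b-1)$ would lie strictly between them. The interval $[b-1,b]$ is graded of
length $r$, so every covering pair lies in a chamber. Conversely, a chamber is a doubly
infinite chain in which each element covers the previous one.

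Fix a chamber $C=(c_i)_{i\in\Z}$. Call a chamber $E=(e_j)_{j\in\Z}$ \textit{good} if, for all
$i$ and $j$,
$$c_{i-1}\wedge e_j\preceq c_i\wedge e_j\quad\text{and}\quad
c_i\wedge e_{j-1}\preceq c_i\wedge e_j.$$
Clearly $C$ is good. We claim that a chamber $E'$ adjacent to a good chamber $E$ is good.

The chamber $E'$ is obtained by replacing $e_j$ with some $e'_j$, for all $j$ in one residue
class modulo $r$. Fix such a $j$, and note that $e_j\wedge e'_j=e_{j-1}$. We must show that for
all $i$,
\begin{equation}\label{eq_row}
c_i\wedge e_{j-1}\preceq c_i\wedge e'_j\preceq c_i\wedge e_{j+1}
\end{equation}
and $c_{i-1}\wedge e'_j\preceq c_i\wedge e'_j$. Now \eqref{eq_row} holds for large $i$, when
$c_i\geq e_{j+1}$. We proceed by descending induction, so suppose it holds for $i$. Put
$$u=c_i\wedge e_{j+1},\qquad a=c_i\wedge e'_j,\qquad b=c_i\wedge e_j,\qquad
c=c_{i-1}\wedge e_{j+1},$$
and $w=a\wedge b=c_i\wedge e_{j-1}$. Replacing $i$ by $i-1$ replaces each of $u,a,b,w$ by its
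meet with $c$. From \eqref{eq_row} and the goodness of $E$ we know that
\begin{gather*}
w\preceq a\preceq u,\qquad w\preceq b\preceq u,\qquad w\wedge c\preceq b\wedge c\preceq c,\\
c\preceq u,\qquad b\wedge c\preceq b,\qquad w\wedge c\preceq w.
\end{gather*}
The induction step consists of the relations
\begin{equation}\label{eq_step}
w\wedge c\preceq a\wedge c\preceq c\quad\text{and}\quad a\wedge c\preceq a.
\end{equation}

If two of $u,a,b,c$ coincide, then each relation in \eqref{eq_step} is an equality or is among
those already known. Otherwise $a,b,c$ are distinct lower covers of $u$. They and their meets
then lie in $[u-1,u]$, which is a local lattice. In this lattice $w$ and $b\wedge c$ have corank
$2$, and $w\wedge c$ has corank $2$ or $3$. If it has corank $2$, then so does $a\wedge c$, since
$w\wedge c\leq a\wedge c<a$. If it has corank $3$, then (H) applied to $[w\wedge c,u]$ again shows
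that $a\wedge c$ has corank $2$. In both cases \eqref{eq_step} holds. This proves the claim, and
so by connectivity every chamber is good.

Now let $a$ and $b$ be distinct lower covers of any $u\in\Lambda$. Choose chambers $C$ and $E$
with $c_0=e_0=u$, $c_{-1}=a$ and $e_{-1}=b$. Since $C$ was arbitrary above, $E$ is good with
respect to it, and so $a\wedge b\preceq a$ and $a\wedge b\preceq b$. Thus $L_z$ is lower
semimodular for every $z\in\Lambda$, and $g_z=r$ by Lemma~\ref{lem_avann}. The result for all
points follows from \eqref{eq_semi} and \eqref{eq_bounds}.
\end{proof}

To verify (D) and (H), we realise each interval at a nearby point.

\begin{lemma}\label{lem_test}
Let $X$ have pure dimension $r$, and let $M$ be an interval of length $\ell\geq1$ in $L_x$. Then
there are points $y$ arbitrarily near $x$, lying in a face of dimension at least $r-\ell+1$, such
that $L_y$ is the product of $M$ with a Boolean lattice of length $r-\ell$. Moreover,
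$\delta_y=\kappa(M)/\ell!$.
\end{lemma}
\begin{proof}
Take a maximal chain through the ends of $M$, and delete the elements strictly between them.
The small vectors $u$ with the resulting level chain form a set of dimension $r-\ell+1$. By
Lemma~\ref{lem_local}, the points $y=x+u$ lie in one face and have the stated local lattice. It
has $\kappa(M)\,r!/\ell!$ maximal chains, so \eqref{eq_density} gives the density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_codim}]
That (i) implies (ii) is immediate from \eqref{eq_bounds}. Suppose (ii) holds. The constant
value of $g_x$ is the dimension of every maximal face, so $X$ has pure dimension $r$ and $g_x=r$
everywhere. Theorem~\ref{thm_defect} gives $g(X)=r$, so (i) holds. Moreover, taking $A$ integral,
Lemma~\ref{lem_avann} shows that chambers with a common vertex are joined by a sequence of
adjacent chambers. Since $X^\circ$ is connected, the same is true of any two chambers. So (iii) holds.

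Finally, suppose (iii) holds, and let $M$ be an interval of length $\ell\in\{2,3\}$ in a local
lattice. The point $y$ given by Lemma~\ref{lem_test} lies in a face of dimension at least $r-2$,
so $g_y=r$. Hence $M$ has exactly $\ell$ join-irreducibles, and it satisfies (D) and (H) by
Lemma~\ref{lem_avann}. Now (ii) follows from Proposition~\ref{prop_grid}.
\end{proof}

\section{Geometric Characterisation of Projective Convex Sets}\label{sec_proj}

We first show that the density bounds imply the two conditions of the previous section.

\begin{lemma}\label{lem_density}
Let $X$ be a polytope of pure dimension $r$, with density less than $4/3$ at interior points and
less than $2/3$ at all other points of $X^\circ$. Then every local lattice satisfies \textup{(D)}
and \textup{(H)}.
\end{lemma}
\begin{proof}
Let $M$ be an interval of length $\ell$ in a local lattice, and take $y$ as in
Lemma~\ref{lem_test}. If $\ell=2$ then $\kappa(M)=2\delta_y<8/3$, which gives (D).

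Let $\ell=3$, and suppose that the coatoms $a,b,c$ of $M$ violate (H). Let $\Gamma$ be the
bipartite graph of covering relations between atoms and coatoms of $M$. It has
$\kappa(M)=6\delta_y$ edges, and contains the path
$$a,\quad a\wedge b,\quad b,\quad b\wedge c,\quad c.$$
These five vertices are distinct, since $a\wedge c$ is not an atom. Thus $\delta_y\geq2/3$, so
$y$ is interior, and $\Gamma$ has fewer than $8$ edges.

By (D), each vertex of $\Gamma$ has degree $1$ or $2$. A vertex of degree $1$ would give an
interval of $L_y$ which is a chain of length $2$. By Lemma~\ref{lem_test}, there would then be
points arbitrarily near $y$ at which $X$ is locally homeomorphic to $\{t\in\R^r\mid t_1\geq t_2\}$
at the origin. Such points are not interior, whereas the interior points form an open set. So
$\Gamma$ is a disjoint union of even cycles. The cycle containing our path has at least $5$ and at
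most $7$ vertices, so it is a hexagon. But then $a$ and $c$ cover a common atom, a contradiction.
\end{proof}

The link between projectivity and distributivity is familiar in other forms (compare
\cite{Mac,Yos}). We need the following local version.

\begin{lemma}\label{lem_distributive}
A non-zero projective convex set is a polytope, and its local lattices are distributive.
\end{lemma}
\begin{proof}
Let $\pi$ be a surjection from a free module onto $X$, with linear section $\sigma$, and fix
$w\in X^\circ$. Every $x\in X$ lies below a scaling of $w$, so $\sigma(x)$ is supported in the
finite set $\supp\sigma(w)$. Hence $X$ is finitely generated.

Now let $v_1,\dots,v_q$ be a minimal generating set. The corresponding surjection $\T^q\to X$ has
a linear section $(\sigma_1,\dots,\sigma_q)$, so $x=\bigoplus_k(v_k+\sigma_k(x))$ for all $x\in X$.
In particular $\sigma_j\leq\lambda_j$. Since $v_j$ is extremal and is not a scaling of another
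generator, $\sigma_j(v_j)=0$. Applying $\sigma_j$ to $v_j+\lambda_j(x)\leq x$ gives
$\lambda_j\leq\sigma_j$. Thus each $\lambda_j$ is linear on $X$.

Let $x\in X^\circ$ and $K,K'\in L_x$. For small $\eta>0$ we have
$\lambda_j(x+\eta\one_K)>\lambda_j(x)$ exactly if $S_j(x)\subseteq K$. By linearity, $S_j(x)$ is
contained in $K\cup K'$ only if it is contained in $K$ or in $K'$. So the injection
$K\mapsto\{j\mid S_j(x)\subseteq K\}$ takes joins to unions. It takes meets to intersections
because $S_j(x)\in L_x$. Hence $L_x$ is distributive.
\end{proof}

We can now prove the main theorem, which we restate.

\begin{maintheorem}
Let $X\subseteq\T^n$ be a non-zero convex set. Then the following are equivalent:
\begin{itemize}
\item[(i)] $X$ is a projective $\T$-module;
\item[(ii)] $X$ has pure dimension equal to $g(X)$ and to $d(X)$;
\item[(iii)] $X$ is a polytope, and each of $g_x$ and $d_x$ is constant on $X^\circ$;
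\item[(iv)] $X$ is a polytope, is connected in codimension one, and has density
less than $4/3$ at interior points and less than $2/3$ at all other points of $X^\circ$.
\end{itemize}
\end{maintheorem}
\begin{proof}
Suppose (i) holds; we prove (iv). By Lemma~\ref{lem_distributive}, $X$ is a polytope with
distributive local lattices. By Birkhoff's theorem \cite[Chapter~3]{Sta}, a finite distributive
lattice is the lattice of order ideals of its poset of join-irreducibles. It is therefore graded,
with length equal to the size of this poset, and its maximal chains correspond to linear
extensions. Applying this to the intervals in \eqref{eq_semi}, we see that $g_x$ is locally
constant. So it is constant, equal to $r$ say, and $X$ is connected in codimension one by
Theorem~\ref{thm_codim}. If the join-irreducibles of $L_x$ form an antichain, then $L_x$ is Boolean,
$x$ is interior and $\delta_x=1$. Otherwise there are at most $r!/2$ linear extensions, and
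$\delta_x\leq1/2$.

Suppose (iv) holds. By Lemma~\ref{lem_density} and Proposition~\ref{prop_grid}, $g_x$ is constant.
By Lemma~\ref{lem_duality} and \eqref{eq_density}, the row space $Y$ also satisfies (iv), so $d_x$
is constant too. Thus (iii) holds. That (iii) implies (ii) is part of Theorem~\ref{thm_codim}.

Finally, suppose (ii) holds, with common value $r$. Here we adapt the argument of
\cite[Lemma~6.6 and Theorem~6.7]{IJK}. By Lemma~\ref{lem_functional} we may assume $X\subseteq\T^r$,
with generators $v_1,\dots,v_r$. An $r$-dimensional face has type $S_j=\{\tau(j)\}$ for some
permutation $\tau$ of $[r]$. Let $x$ lie in this face, and suppose that a different permutation
$\rho$ also gives a face. Then
$$x_{\tau(j)}-v_{j\tau(j)}\leq x_{\rho(j)}-v_{j\rho(j)}$$
for all $j$, strictly for at least one. Summing gives $\sum_jv_{j\tau(j)}>\sum_jv_{j\rho(j)}$,
which is impossible by symmetry. So there is only one $r$-dimensional face, and by pure dimension it
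is dense in $X$. By continuity, $\lambda_j(x)=x_{\tau(j)}-v_{j\tau(j)}$ for all $x\in X$. Hence
$(\lambda_1,\dots,\lambda_r)$ is a linear section of the surjection $\T^r\to X$, and (i) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_locus}]
Each tangent cone has pure dimension $r$, so by Theorem~\ref{thm_main} it is projective exactly if
$g_x=d_x=r$. Thus $\Sigma$ is the union of the sets where $g_x>r$ and where $d_x>r$. By
Theorem~\ref{thm_defect}, these have at most $g(X)-r$ and $d(X)-r$ components respectively, and they
are both empty exactly if $g(X)=d(X)=r$. The last claim follows from Theorem~\ref{thm_codim}.
\end{proof}

\section{Examples}\label{sec_examples}

We end with examples which illustrate the results and show that they are sharp. Note first that
replacing $X$ by $X\times\T^s$ multiplies each local lattice by a Boolean lattice of length $s$. This
adds $s$ to all the dimensions and leaves densities unchanged. So the first two examples, which have
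dimension $3$, give corresponding examples in every higher dimension.

\medskip\noindent(a) \textit{Staircases.} For $k\geq1$, let $X_k\subseteq\T^3$ be generated by
$$(0,-\infty,-\infty),\quad(-\infty,0,-\infty)\quad\text{and}\quad(s,k-s,0)\ \text{ for }s=0,\dots,k.$$
In the coordinates $(x_1-x_3,x_2-x_3)$, the set $X_k^\circ$ is the union of the $k+1$ upper quadrants
with corners $(s,k-s)$. It has pure dimension $3$ and is connected in codimension one, with $g(X_k)=k+3$
and $d(X_k)=3$. At each of its $k$ reflex corners the local lattice is
$$\{\emptyset,\ \{1\},\ \{2\},\ \{1,2\},\ \{1,3\},\ \{2,3\},\ \{1,2,3\}\},$$
so $g_x=4$, $d_x=3$ and $\delta_x=2/3$. At all other points the tangent cone is projective.

Thus the constant $2/3$ in Theorem~\ref{thm_main} cannot be increased. The set $\Sigma$ has exactly
$k=g(X_k)+d(X_k)-6$ components, each of codimension two, so both bounds in Corollary~\ref{cor_locus}
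are attained. For $k=1$ the bounded faces are, modulo scaling, three vertices and two edges, and
Theorem~\ref{thm_euler} reads $4=(3+4+3)-(3+3)$.

\medskip\noindent(b) \textit{An interior singularity.} Let $X\subseteq\T^4$ be generated by the four
vectors which are $0$ in two cyclically consecutive positions and $-\infty$ elsewhere. The local lattice
at the origin is the face lattice of a square, which has $8$ maximal chains, and $X^\circ$ is homeomorphic
to $\R^3$. The density is $4/3$ on the line $\R\one$ and $1$ elsewhere. Since $g(X)=4$, this polytope is
not projective, so the constant $4/3$ cannot be increased.

\medskip\noindent(c) \textit{A pinch.} Let $r\geq3$, and split $[2r-2]$ into two sets $P$ and $Q$ of size
$r-1$. Consider the sets $P\cup Q'$ and $Q\cup P'$, where $P'$ and $Q'$ are proper, possibly empty, initial
segments of $P$ and $Q$. Let $X$ be generated by the vectors which are $0$ on one of these sets and
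$-\infty$ elsewhere. The local lattice at the origin consists of two chains of length $r$ with common ends.
So $X^\circ$ is a union of two $r$-dimensional cones which meet in $\R\one$.

Here $X$ has pure dimension $r$. Its density is $2/r!$ on $\R\one$, and its tangent cones elsewhere are
projective. However, $g(X)=2r-2$. Thus connectivity in codimension one cannot be weakened to pure dimension
in Theorem~\ref{thm_main}(iv), nor (taking $r\geq4$) in Theorem~\ref{thm_codim}(iii).

\medskip\noindent(d) \textit{Limits of the setting.} The half-space $\{x\in\R^3\mid2x_3\leq x_1+x_2\}$,
together with the zero vector, is a convex set. Its density is $1$ in the interior and $1/2$ on the
boundary. It is not a polytope, since its boundary is not parallel to a plane $x_i=x_j$, and so it is not
projective. Hence finite generation must be assumed in Theorem~\ref{thm_main}(iv).

Finally, the equivalence of (i) and (ii) fails if a top element $+\infty$ is adjoined to $\T$. Over that
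semiring, $\{-\infty,+\infty\}$ is the column space of the idempotent $1\times1$ matrix $(+\infty)$, so it
is projective. It has generator dimension $1$ but topological dimension $0$.

\end{document}
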